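\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumitem}
\usepackage{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{cor}{Corollary}

\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\lk}{link}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator*{\avg}{avg}

\title{Exact Local Repair of Hereditary Hypergraph Properties\\ Using a Vertex Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

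\begin{document}
\maketitle

\begin{abstract}
We study the repair of dense colored hypergraphs. Given a hereditary property and a hypergraph, the task is to produce a nearby hypergraph that has the property exactly. Austin and Tao asked whether testable properties can be repaired efficiently. They found local repair rules for undirected graphs, and proved that some hereditary properties of directed graphs and of $3$-uniform hypergraphs have none. We show that this obstruction disappears when the rule may compare vertices in an arbitrary fixed linear order, such as the order of their indices. Every hereditary property of directed colored hypergraphs of arity at most $k$ then has a rule that recolors each $k$-set after inspecting only that set and a bounded random training sample. The output always has the property. With high probability, the fraction of changed entries exceeds the minimum possible by at most $\varepsilon$. Hence every hereditary hypergraph editing problem has a randomized linear-time additive approximation algorithm. For $k$-uniform hypergraphs, the size of the training sample is polynomial in $1/\varepsilon$ and in the sample complexity of testing, and we prove a polynomial relation in the other direction as well. The proof combines an entropy argument, the representation of exchangeable arrays, and the Ne\v{s}et\v{r}il--R\"odl theorem.
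\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A property of graphs or hypergraphs is hereditary if it passes to induced substructures. Colorability, transitivity of a tournament, and realizability of a system of triple orientations by points in the plane are examples. Every such property is testable: if almost all substructures of a suitable bounded size have the property, then changing a small fraction of the entries makes the whole structure have it. This was proved for graphs by Alon and Shapira~\cite{AS}, for uniform hypergraphs by R\"odl and Schacht~\cite{RS}, and for directed colored hypergraphs by Austin and Tao~\cite{AT}.

These theorems assert that a repair exists. Austin and Tao~\cite[Sects.~1.1 and~1.3]{AT} asked whether it can be found efficiently, and noted that the proof for hypergraphs suggests no algorithm other than exhaustive search. They proposed \emph{local repair}, in which the new value of an entry is computed from the substructure induced by its vertices and a bounded set of training vertices. Local repair is possible for hereditary properties of undirected graphs, and for monotone and partite hypergraph properties. Austin and Tao also proved that it is impossible for certain hereditary properties of directed graphs and of undirected $3$-uniform hypergraphs. Their work thus left open the efficient repair of general hereditary properties.

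The rules in~\cite{AT} are invariant under all relabelings of the vertices. An algorithm that reads an adjacency array can also tell which of two indices is smaller, and this costs no query. Our main result is that this one additional ability makes every hereditary property locally repairable. The repair is nearly optimal even on inputs far from the property, and its query complexity is polynomial in $1/\varepsilon$ and the sample complexity of testing.

%==================================================================
\subsection{The Model and Repair Framework}
%==================================================================

Fix an integer $k\ge2$ and a finite set $\Sigma$ of at least two colors. Vertex sets are finite and linearly ordered.

\begin{defn}[Colorings and hereditary properties]
A \emph{coloring} of $V$ is a map $G:\binom Vk\to\Sigma$. Its restriction to $S\subseteq V$ is written $G|_S$. A \emph{hereditary property} $\cP$ is a class of colorings closed under restriction and under order-preserving bijections. We always assume that $\cP$ has members of every size.
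\end{defn}

A directed $k$-uniform hypergraph with colors in a set $K$ assigns a color to each ordered $k$-tuple of distinct vertices. After choosing any order on its vertices, it becomes a coloring with $\Sigma=K^{k!}$. The definition therefore covers the usual hereditary properties, which ignore the order, as well as properties that depend on it. Section~\ref{sec:consequences} treats structures with several arities.

\paragraph{Distance.}
For colorings $G,H$ of a set $V$ with $n\ge k$ vertices, let $\dist(G,H)$ be the fraction of $k$-sets on which they differ. Let $\dist(G,\cP)$ be the minimum of $\dist(G,H)$ over the colorings $H\in\cP$ of $V$.

\begin{defn}[Sample complexity]
\label{def:sample}
Let $s_\cP(\varepsilon)$ be the least integer $s\ge k$ such that, for all sufficiently large $n$, every $n$-vertex coloring $G$ with $\dist(G,\cP)>\varepsilon$ satisfies $\Pr[G|_S\notin\cP]\ge1/2$ for a uniform $s$-set $S$.
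\end{defn}

This number is finite for every hereditary property of directed colored hypergraphs~\cite{AT}. It is also finite for hereditary properties of ordered graphs~\cite{ABF}, and for properties of ordered hypergraphs defined by finitely many forbidden patterns~\cite{Tow}.

\begin{defn}[Local rule]
Let $a=(a_1,\dots,a_t)\in V^t$ be a sequence of \emph{training vertices}, and let $g=\{v_1<\dots<v_k\}\subseteq V$. The \emph{view} of $g$ records the outcome of every comparison between two terms of $(a_1,\dots,a_t,v_1,\dots,v_k)$, and the color under $G$ of every $k$ terms that are distinct vertices. A \emph{local rule} of size $t$ is a function $\mathsf R$ from views to $\Sigma$. Its output $\mathsf R^aG$ is the coloring of $V$ that assigns to each $k$-set the value of $\mathsf R$ on its view.
\end{defn}

A local rule is a finite table that does not depend on $n$. Evaluating one entry of $\mathsf R^aG$ takes at most $\binom{t+k}{k}$ non-adaptive queries to $G$.

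\begin{defn}[Repair rule]
\label{def:repair}
A local rule $\mathsf R$ of size $t$ is an \emph{$(\varepsilon,\delta)$-repair rule} for $\cP$ if the following hold.
\begin{enumerate}[leftmargin=*,label=(R\arabic*)]
\item $\mathsf R^aG\in\cP$ for every coloring $G$ and every training sequence $a$.
\item For every coloring $G$ on $n\ge\max\{t,k\}$ vertices and a uniform $a\in V^t$,
\[
\Pr\bigl[\dist(G,\mathsf R^aG)\le\dist(G,\cP)+\varepsilon\bigr]\ge1-\delta .
\]
\end{enumerate}
\end{defn}

%==================================================================
\subsection{Our Contributions}
%==================================================================

\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item \emph{Exact local repair with polynomial overhead.}
Theorem~\ref{thm:main} gives an $(\varepsilon,\delta)$-repair rule of size at most
\[
\bigl(s_\cP(\varepsilon/2)\,\varepsilon^{-1}\log_2|\Sigma|\bigr)^{C_k}\ln(2/\delta),
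\]
where $C_k$ depends only on $k$. The main difficulty is (R1): not a single forbidden substructure may remain, and there may be infinitely many forbidden patterns.
\item \emph{Efficient repair of every hereditary hypergraph property.}
All hereditary properties in the framework of Austin and Tao, including their counterexamples, have repair rules (Corollary~\ref{cor:AT}). For each of them and each $\varepsilon>0$, a repair within an additive $\varepsilon$ of the optimum can be computed in randomized linear time, or in deterministic polynomial time (Corollary~\ref{cor:alg}).
\item \emph{A converse.}
A repair rule yields a tester of polynomially related size (Proposition~\ref{prop:lower}). Thus a hereditary property has repair rules of size polynomial in $1/\varepsilon$ exactly when its sample complexity is polynomial in $1/\varepsilon$ (Corollary~\ref{cor:equiv}).
\end{enumerate}

\paragraph{Remark.}
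The table $\mathsf R$ depends on $\cP$, $\varepsilon$ and $\delta$. We prove that it exists and bound the number of vertices it inspects. We do not bound the time needed to construct it, and all running times are stated with these three parameters fixed.

\begin{table}[ht]
\centering\small
\caption{Local repair of hereditary properties. Bold entries are proved here.}
\label{tab:comparison}
\begin{tabularx}{\textwidth}{@{}p{.17\textwidth}p{.31\textwidth}p{.09\textwidth}X@{}}
\toprule
Result & Properties & Order & Conclusion\\
\midrule
\cite{AS,AT} & Undirected graphs & Not used & Bounded size, for inputs very close to $\cP$.\\
\cite{AT} & Monotone or partite hypergraph properties & Not used & Bounded size, for inputs very close to $\cP$.\\
\cite{AT} & Directed graphs, $3$-uniform hypergraphs & Not used & Impossible in general.\\
\textbf{Corollary~\ref{cor:AT}} & Directed colored hypergraphs & Used & Bounded size, for inputs at any distance.\\
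\textbf{Theorem~\ref{thm:main}} & Colorings with $s_\cP$ finite & Used & Size $\mathrm{poly}(s_\cP(\varepsilon/2),1/\varepsilon)$.\\
\textbf{Proposition~\ref{prop:lower}} & Colorings & Used & Size at least $\sqrt{s_\cP(3\varepsilon)/10}-O(k/\varepsilon^2)$.\\
\bottomrule
\end{tabularx}
\end{table}

Table~\ref{tab:comparison} summarizes these results for $\delta=1/10$.

%==================================================================
\subsection{Related Work}
%==================================================================

\paragraph{Local repair and reconstruction.}
The closest work is that of Austin and Tao~\cite{AT}; see also~\cite[Sect.~6.4]{CF}. Condition (R1) and the random training sample come from their notion of strong local repairability. A repair rule is in particular a local filter in the sense of Saks and Seshadhri~\cite{SS}, and a local computation algorithm~\cite{RTVX}. For graph partition problems, algorithms of this kind go back to Goldreich, Goldwasser and Ron~\cite{GGR}. In the analysis of a tester for quartet consistency, Lin~\cite{Lin} extends a sampled tree to all leaves, and uses a fixed order to arrange the leaves that collide on one edge. Lemma~\ref{lem:completion} is a general form of this way of resolving collisions.

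\paragraph{Estimating the distance.}
The number $\dist(G,\cP)$ can be estimated with a bounded number of queries for every testable property of graphs~\cite{FN} or uniform hypergraphs~\cite{JKKO}. Alon, Shapira and Sudakov~\cite{ASS} approximate it deterministically for monotone graph properties. Carenini and Seth~\cite{CS} recently proved that, for graphs, estimation costs only polynomially more than testing. Their proof describes a candidate modification by short vertex labels and a decoding function, and replaces membership in $\cP$ by a penalty for being rejected by the tester. We also use labels and decoders. Our labels are attached to sets of every size up to $k$, and every labeling must decode to a member of $\cP$.

\paragraph{Techniques.}
Regularizing a hypergraph by its links to random vertices is due to Ishigami~\cite{Ish} and is used in~\cite{AT}. Our quantitative form uses a telescoping sum of entropies, as in~\cite{Tao,RT}. Exchangeable arrays were applied to testing in~\cite{AT}, and Lemma~\ref{lem:representation} is a relative representation theorem of the kind studied by Crane and Towsner~\cite{CT}. Elek and Szegedy~\cite{ES} derive removal lemmas from Lebesgue density points. Petrov~\cite{Pet} and Towsner~\cite{Tow} combine density points with Ramsey arguments for the diagonal, and Petrov points out that the symmetric form of his result fails for oriented graphs. The sparsification in Lemma~\ref{lem:list} is that of Alth\"ofer~\cite{Alt} and Lipton and Young~\cite{LY}.

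\paragraph{Organization.}
Section~\ref{sec:prelim} states the tools. Section~\ref{sec:main} constructs the repair rule and proves the main theorem. Section~\ref{sec:consequences} applies it to directed colored hypergraphs. Section~\ref{sec:lower} proves the converse, and Section~\ref{sec:conclusion} lists open questions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $\Ent$ for Shannon entropy in natural units and $\avg$ for a uniform average. For a family $(y_g)$ indexed by sets, $y_{\subseteq f}$ and $y_{\subsetneq f}$ denote its subfamilies indexed by subsets and by proper subsets of $f$.

Suppose that each vertex $v$ has a \emph{class} $c(v)\in[M]$. A set $g$ is \emph{rainbow} if its vertices have distinct classes, and otherwise it has a \emph{collision}. We identify the subsets of a rainbow set $g$ with the subsets of $c(g)$. A \emph{transversal} is a rainbow set $x=\{x_1,\dots,x_M\}$ with $c(x_i)=i$. For $f\subseteq[M]$ we put $x_f=\{x_i:i\in f\}$.

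\begin{fact}
\label{fact:constant}
There is a color $\star\in\Sigma$ such that every coloring with constant value $\star$ belongs to $\cP$.
\end{fact}
\begin{proof}
By Ramsey's theorem and heredity, $\cP$ contains arbitrarily large constant colorings. One color occurs for infinitely many sizes, and hence for all sizes.
\end{proof}

For a finite set $\Lambda$, a \emph{$\Lambda$-pattern} is a finite linearly ordered set in which every nonempty subset of size at most $k$ carries an element of $\Lambda$. The next statement is the Ramsey theorem for ordered set systems, applied once for each of the finitely many patterns on $k$ vertices.

\begin{thm}[Ne\v{s}et\v{r}il--R\"odl~\cite{NR}, Abramson--Harrington~\cite{AH}]
\label{thm:NR}
For every $\Lambda$-pattern $\mathbf B$ there is a $\Lambda$-pattern $\mathbf C$ with the following property. Whenever the $k$-subsets of $\mathbf C$ are colored from $\Sigma$, there is an induced order-preserving copy of $\mathbf B$ in which the color of a $k$-set depends only on the pattern that it induces.
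\end{thm}

Let $\Omega=[M]\times\mathbb N$, where $(i,j)$ has class $i$. A random family indexed by subsets of $\Omega$ is \emph{exchangeable} if its law is invariant under the permutations of $\Omega$ that preserve each class.

\begin{thm}[Aldous--Hoover; see {\cite[Corollary~7.23]{Kal}}]
\label{thm:AH}
Let $(X_x)$ be an exchangeable family indexed by the transversals of $\Omega$, with values in a standard Borel space. There is a Borel function $\Phi$ such that $(X_x)_x$ has the same law as $(\Phi(\xi_{\subseteq x}))_x$. Here the variables $\xi_g$, indexed by all rainbow sets including $\varnothing$, are independent and uniform on $[0,1]$.
\end{thm}

We also use the inequalities of Chernoff, Hoeffding and Pinsker, and the Lebesgue density theorem for cubes. Finally, the empirical distribution function of $q$ independent samples differs from the true one by more than $\tau$ at some point with probability at most $2e^{-2q\tau^2}$~\cite{Mas}.

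%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Repair Rule with Polynomial Dependence on the Sample Complexity}
\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The rule cuts $V$ into $M$ intervals of nearly equal size, which serve as classes. Each rainbow set of at most $k$ vertices receives a label listing the colors that it forms with training vertices. A \emph{decoder} then computes the new color of a $k$-set from the classes of its vertices and the labels of its subsets. We use only decoders whose output lies in $\cP$ for every possible labeling, so (R1) does not depend on the sample.

The construction has three stages. First, we treat labels generated by an idealized random model. We repair a very large random instance of the model optimally and read a decoder off a limit of these repairs. Density points determine its values on rainbow sets, and Theorem~\ref{thm:NR} supplies its values on sets with a collision. Second, an entropy argument shows that the labels of a real input are close in law to such a model, and that the model is about as close to $\cP$ as the input is. Third, a minimax argument gives a short list of candidates that serves all inputs. The rule chooses among them by sampling.

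\begin{thm}[Exact local repair]
\label{thm:main}
For every $k\ge2$ there is a constant $C_k=k^{O(k)}$ with the following property. Let $\cP$ be a hereditary property of colorings, let $0<\varepsilon,\delta\le1/2$, and suppose that $s=s_\cP(\varepsilon/2)$ is finite. Then $\cP$ has an $(\varepsilon,\delta)$-repair rule of size
\[
t\le\Bigl(\frac{s\log_2|\Sigma|}{\varepsilon}\Bigr)^{C_k}\ln\frac2\delta .
\]
\end{thm}

Throughout the proof, which occupies this section, we put
\begin{equation}
\label{eq:params}
\gamma=\frac{\varepsilon}{24},\qquad M=\Bigl\lceil\frac{s^2}{\gamma}\Bigr\rceil,\qquad
\cF=\{f\subseteq[M]:|f|\le k\},\qquad \cE=\binom{[M]}k .
\end{equation}
In particular $k^2/M\le s^2/M\le\gamma$.

%==================================================================
\subsection{Decoders and collisions}
%==================================================================

Let $\Gamma\supseteq\Sigma$ be a finite set of labels. It is arbitrary until Sect.~\ref{subsec:extraction}.

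A \emph{labeled set} $\mathbf L=(U,c,y)$ consists of a finite linearly ordered set $U$, a nondecreasing class map $c:U\to[M]$, and a label $y_g\in\Gamma$ for each $g\subseteq U$ with $1\le|g|\le k$. The \emph{type} $\tp(g)$ is the isomorphism class of the labeled set induced on $g$. The type of a rainbow set is described by its class set $f$ and the labels $y_{\subseteq f}$.

\begin{defn}[Decoders]
A \emph{decoder} $D$ maps the types of size $k$ to $\Sigma$. It is \emph{valid} if, for every labeled set $\mathbf L$, the coloring $D[\mathbf L]:g\mapsto D(\tp(g))$ belongs to $\cP$. A \emph{partial decoder} $D$ is defined only on the rainbow types of size $k$. It is \emph{extendable} if every labeled set has a coloring $H\in\cP$ with $H(g)=D(\tp(g))$ for all rainbow $k$-sets $g$.
\end{defn}

In the definition of extendability, the colors of sets with a collision may depend on the entire labeled set. The order allows us to choose them locally.

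\begin{lem}[Completion on collisions]
\label{lem:completion}
Every extendable partial decoder is the restriction of a valid decoder.
\end{lem}
\begin{proof}
Let $D$ be extendable. Suppose that each of the finitely many decoders $D'$ extending $D$ has a labeled set $\mathbf L_{D'}$ with $D'[\mathbf L_{D'}]\notin\cP$. Take the disjoint union of these labeled sets. Order it first by class, then by $D'$ in some fixed order, and then by the order of $\mathbf L_{D'}$. Give arbitrary labels to the subsets that have none yet. The resulting labeled set $\mathbf B$ contains an induced copy of every $\mathbf L_{D'}$. By heredity, $D'[\mathbf B]\notin\cP$ for every extension $D'$.

Regard $\mathbf B$ as a pattern over $\Lambda=[M]\times\Gamma$, in which a vertex $v$ carries $(c(v),y_{\{v\}})$ and a larger set $g$ carries $(1,y_g)$. Let $\mathbf C$ be given by Theorem~\ref{thm:NR}. In $\mathbf C$, read the class of a vertex from the first coordinate and the label of a set from the second. Sort the vertices by class, keeping their order within each class. This produces a labeled set $\mathbf C'$ on the same vertices. By extendability, $\mathbf C'$ has a coloring $H\in\cP$ that agrees with $D$ on rainbow $k$-sets.

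Apply Theorem~\ref{thm:NR} to $H$, viewed as a coloring of the $k$-subsets of $\mathbf C$. We obtain a copy of $\mathbf B$ on which $H$ depends only on the type. The class map is nondecreasing on this copy, so the orders of $\mathbf C$ and $\mathbf C'$ agree on it. The restriction of $H$ to the copy therefore belongs to $\cP$. It also equals $D'[\mathbf B]$ for some extension $D'$ of $D$, a contradiction.
\end{proof}

%==================================================================
\subsection{Exchangeable families with prescribed seeds}
%==================================================================

Let $\cG$ be the family of nonempty rainbow subsets of $\Omega$ of size at most $k$. The next lemma shows that independent variables already present in an exchangeable family can be taken as part of the randomness in Theorem~\ref{thm:AH}.

\begin{lem}[Relative representation]
\label{lem:representation}
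Let $(\omega_g)_{g\in\cG}$ be independent, with $\omega_g$ uniform on a unit cube whose dimension depends only on $|g|$. Let $h_g\in\Sigma$ be random variables indexed by the $k$-sets in $\cG$. Suppose that the joint family $(\omega,h)$ is exchangeable. Then there are Borel functions $\Psi_e$, $e\in\cE$, such that $(\omega,h)$ has the same law as $(\omega,h')$, where
\[
h'_g=\Psi_{c(g)}\bigl(\zeta_\varnothing,(\omega_{g'},\zeta_{g'})_{\varnothing\ne g'\subseteq g}\bigr),
\]
and the variables $\zeta_g$, $g\in\cG\cup\{\varnothing\}$, are uniform on $[0,1]$ and independent of each other and of $\omega$.
\end{lem}
\begin{proof}
Apply Theorem~\ref{thm:AH}, letting $X_x$ consist of all $\omega_g$ and $h_g$ with $g\subseteq x$. We may assume that $X_x=\Phi(\xi_{\subseteq x})$. For $g\in\cG$, take two transversals that meet exactly in $g$. They give two expressions for $\omega_g$ that are almost surely equal and are conditionally independent given $\xi_{\subseteq g}$. Hence $\omega_g$ is almost surely a Borel function of $\xi_{\subseteq g}$, and the function depends only on $c(g)$. The same holds for $h_g$.

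We claim that $\omega_g$ is independent of $\xi_{\subsetneq g}$. Write $g=\{v_1,\dots,v_j\}$, and choose a vertex $v_i'\ne v_i$ in the class of each $v_i$. Let $g_\alpha$, $\alpha\in\{0,1\}^j$, be the $2^j$ sets formed by choosing one of $v_i,v_i'$ for each $i$. Let $\psi$ be a bounded function with $\E\psi(\omega_g)=0$, and let $\psi_i$ be the indicator of an event determined by $\xi_{\subseteq g\setminus\{v_i\}}$. Then
\[
\Bigl|\E\Bigl[\psi(\omega_g)\prod_{i=1}^j\psi_i\Bigr]\Bigr|^{2^j}
\le\E\prod_{\alpha\in\{0,1\}^j}\psi(\omega_{g_\alpha})=0 .
\]
The inequality follows from $j$ applications of Cauchy--Schwarz. In the $i$th application we condition on all variables $\xi_{g'}$ with $v_i\notin g'$, and discard the copies of $\psi_i$, which they determine. We then write the square of the remaining conditional expectation by using $v_i'$ as an independent copy of $v_i$. The equality holds because the $\omega_{g_\alpha}$ are independent. The events with indicators $\prod_i\psi_i$ are closed under intersection and generate the $\sigma$-algebra of $\xi_{\subsetneq g}$. Thus $\E[\psi(\omega_g)\mid\xi_{\subsetneq g}]=0$, proving the claim.

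For each nonempty $f\in\cF$, choose a Borel function $\chi_f$ that samples from the conditional law of $\xi_g$ given $(\xi_{\subsetneq g},\omega_g)$, where $c(g)=f$, using one further uniform variable. Take an independent copy $\omega'$ of $\omega$ and independent uniform variables $\zeta_g$. Define recursively
\[
\xi'_\varnothing=\zeta_\varnothing,\qquad \xi'_g=\chi_{c(g)}(\xi'_{\subsetneq g},\omega'_g,\zeta_g).
\]
Enumerate $\cG\cup\{\varnothing\}$ so that each set follows its proper subsets. Given the variables of the earlier sets, the law of $(\omega_g,\xi_g)$ depends only on $\xi_{\subsetneq g}$. By the claim, it is obtained by drawing $\omega_g$ uniformly and then applying $\chi_{c(g)}$. This is also how $(\omega'_g,\xi'_g)$ is drawn. By induction, the primed and unprimed families have the same law. Finally, $h_g$ is a function of $\xi_{\subseteq g}$, and the same function of $\xi'_{\subseteq g}$ has the form required in the lemma.
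\end{proof}

%==================================================================
\subsection{From a random model to a valid decoder}
%==================================================================

A \emph{model} $W$ specifies a distribution $W_f(\cdot\mid y_{\subsetneq f})$ on $\Gamma$ for each nonempty $f\in\cF$ and each labeling $y_{\subsetneq f}$ of its nonempty proper subsets. For $|f|=k$ this distribution must be supported on $\Sigma$. We realize it by a step function $\varphi_f(y_{\subsetneq f},\cdot)$ of a uniform \emph{seed} in $[0,1]$. Independent seeds $w_f$ then generate random labels $Y_f=\varphi_f(Y_{\subsetneq f},w_f)$. The \emph{loss} of a decoder or a partial decoder is
\[
\loss_W(D)=\avg_{e\in\cE}\Pr\bigl[D(e,Y_{\subseteq e})\ne Y_e\bigr].
\]

The \emph{$N$-fold blow-up} of $W$ has vertex set $V_N=[M]\times[N]$, ordered lexicographically, with the first coordinate as the class. Each nonempty rainbow set $g$ of size at most $k$ receives an independent seed $w_g$ and the label $Y_g=\varphi_{c(g)}(Y_{\subsetneq g},w_g)$. Define $G_N(g)=Y_g$ on rainbow $k$-sets and $G_N(g)=\star$ on the other $k$-sets. Put
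\[
\Delta(W)=\liminf_{N\to\infty}\E\dist(G_N,\cP).
\]

\begin{lem}[Rounding a model]
\label{lem:rounding}
Every model $W$ has a valid decoder $D$ with $\loss_W(D)\le\Delta(W)+\gamma$.
\end{lem}
\begin{proof}
The loss involves only rainbow types. By Lemma~\ref{lem:completion}, it suffices to find an extendable partial decoder with this loss.

\smallskip\noindent\emph{Step 1: a limit of optimal repairs.}
Let $H_N\in\cP$ be closest to $G_N$, with a fixed rule for ties. At most a fraction $k^2/M\le\gamma$ of the $k$-subsets of $V_N$ have a collision. Hence the fraction of rainbow $k$-sets on which $G_N$ and $H_N$ differ is at most $\dist(G_N,\cP)+\gamma$.

Give each $v\in\Omega$ an independent uniform \emph{position} $\pi_v\in[0,1]$, and map it to $z(v)=(c(v),\lceil N\pi_v\rceil)\in V_N$. Consider the family formed by the positions $\pi_v$, the seeds $w_{z(g)}$ for $g\in\cG$, and the colors $H_N(z(g))$ for the $k$-sets $g\in\cG$. It is exchangeable and takes values in a compact metrizable space. Pass to a subsequence along which $\E\dist(G_N,\cP)\to\Delta(W)$ and the family converges in law. The limit $(\pi,w,h)$ is exchangeable and has the following properties.
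\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item The variables $\pi_v$ and $w_g$ are independent and uniform.
\item Let $U\subseteq\Omega$ be finite, and order it by class and then by position. Almost surely, some coloring of $U$ in $\cP$ equals $h_g$ on every rainbow $k$-set $g\subseteq U$.
\item If $Y_g$ denotes the label generated by the seeds $w_{\subseteq g}$, then
\[
\avg_{e\in\cE}\Pr\bigl[h_{e\times\{1\}}\ne Y_{e\times\{1\}}\bigr]\le\Delta(W)+\gamma .
\]
\end{enumerate}
Indeed, $z$ is injective on a given finite set $U$ with probability tending to one. Conditional on positions for which this happens, the seeds of the rainbow subsets of $U$ are independent and uniform. This gives (a). For such positions $z$ also preserves the order in (b), so $H_N$ supplies the required coloring. The event that the positions in $U$ are distinct and no such coloring exists is open. Its probability tends to zero, so it has probability zero in the limit. This gives (b). The events in (c) have boundaries of probability zero because the $\varphi_f$ are step functions. Thus (c) follows from the bound in the first paragraph of this step.

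\smallskip\noindent\emph{Step 2: a local description of the limit.}
Apply Lemma~\ref{lem:representation} with $\omega_{\{v\}}=(w_{\{v\}},\pi_v)$, and with $\omega_g=w_g$ for $|g|\ge2$. By Fubini's theorem we can fix $\zeta_\varnothing$ at a value for which (b) and (c) still hold. Write $\theta_g=(w_g,\lambda_g)$, where $\lambda_{\{v\}}=(\pi_v,\zeta_{\{v\}})$ and $\lambda_g=\zeta_g$ for $|g|\ge2$. The $\theta_g$ are independent and uniform on unit cubes, and we may now assume that
\[
h_g=\Psi_{c(g)}(\theta_{\subseteq g}).
\]

\smallskip\noindent\emph{Step 3: one point for each type.}
For a rainbow type $\sigma=(f,y_{\subseteq f})$ with $1\le|f|\le k$, let
\[
I_\sigma=\{w\in[0,1]:\varphi_f(y_{\subsetneq f},w)=y_f\}
\]
if this set has positive measure, and let $I_\sigma=[0,1]$ otherwise. Choose $u_\sigma$ uniformly from $I_\sigma$. For each nonempty $f\in\cF$, choose $\ell_f$ with the law of $\lambda_g$, where $c(g)=f$. Make all choices independently, and put $p_\sigma=(u_\sigma,\ell_f)$. Note that $\ell_f$ is shared by all types with class set $f$.

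For a rainbow type $\sigma$ with class set $e\in\cE$, let $\sigma|_f$ be its restriction to $f\subseteq e$, and define
\[
\mathbf p_\sigma=(p_{\sigma|_f})_{\varnothing\ne f\subseteq e},\qquad D(\sigma)=\Psi_e(\mathbf p_\sigma).
\]
Suppose that the model generates $\sigma$ with positive probability. The seed vectors that generate it form the box $\prod_f I_{\sigma|_f}$. Therefore $\mathbf p_\sigma$ has the law of $\theta_{\subseteq e\times\{1\}}$ conditional on the event that its seeds generate $\sigma$. Averaging over $\sigma$ and $e$ shows that $\E\loss_W(D)$ equals the left side of (c).

For every $\sigma$, including types of probability zero, the law of $\mathbf p_\sigma$ is absolutely continuous. By the Lebesgue density theorem, $\mathbf p_\sigma$ is almost surely an interior point of its cube and a density point of $\Psi_e^{-1}(D(\sigma))$. Fix an outcome for which this holds for all $\sigma$ and for which $\loss_W(D)\le\Delta(W)+\gamma$.

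\smallskip\noindent\emph{Step 4: extendability.}
Let $\mathbf L=(U,c,y)$ be any labeled set. Identify $U$ with a subset of $\Omega$, preserving classes. For a small $\varrho>0$, condition on the event that
\[
\|\theta_g-p_{\tp(g)}\|_\infty<\varrho\qquad\text{for every }g\in\cG\text{ with }g\subseteq U,
\]
where types are taken in $\mathbf L$. This event has positive probability, so (b) still holds. Under the conditioning, these $\theta_g$ are independent and uniform on their small cubes.

For each rainbow $k$-set $g\subseteq U$, the vector $\theta_{\subseteq g}$ is uniform on a cube centered at the density point $\mathbf p_{\tp(g)}$. Hence, with probability tending to one as $\varrho\to0$, we have $h_g=D(\tp(g))$ for all such $g$. The positions of the vertices of class $i$ are independent and uniform on one common interval, because $\ell_{\{i\}}$ is shared. So the order in (b) equals the order of $\mathbf L$ with probability at least $1/|U|!$, for every small $\varrho$. When $\varrho$ is small enough, both events and the conclusion of (b) hold together with positive probability. This gives a coloring of $\mathbf L$ in $\cP$ that agrees with $D$ on rainbow $k$-sets.
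\end{proof}

%==================================================================
\subsection{Extracting a model from a sample}
\label{subsec:extraction}
%==================================================================

An \emph{instance} $\cI$ is a coloring $G$ together with a partition of its vertex set into nonempty intervals $V_1<\dots<V_M$, which are the classes. For a uniform transversal $x$, put
\[
d_\times(G,H)=\avg_{e\in\cE}\Pr\bigl[G(x_e)\ne H(x_e)\bigr],\qquad
\opt(\cI)=\min_{H\in\cP}d_\times(G,H).
\]

Let $A=(a^1,\dots,a^b)$ be a sequence of transversals, and let $g$ be a rainbow set with class set $f\in\cF$. The string $\lk_G(g;A)$ lists, in a fixed order, the colors
\[
G\bigl(g\cup\{a_i^{\iota(i)}:i\in e\setminus f\}\bigr)
\qquad\text{for all }e\in\cE\text{ with }e\supseteq f\text{ and all }\iota:e\setminus f\to[b].
\]
Its length is at most $(M(b+1))^k$. If $|g|=k$, it is the single color $G(g)$.

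Define integers $T_k,T_{k-1},\dots,T_0$, in this order, by
\begin{equation}
\label{eq:T}
\kappa_j=\Bigl(M\Bigl(1+\sum_{i>j}T_i\Bigr)\Bigr)^k\ln|\Sigma|,\qquad
T_j=\Bigl\lceil\frac{2|\cF|\kappa_j}{\gamma^2}\Bigr\rceil,
\end{equation}
and put $T=T_0+\dots+T_k$. From now on, $\Gamma$ is the set of strings over $\Sigma$ of length at most $(M(T+1))^k$.

Consider a finitely supported distribution on pairs $(\cI,H)$, where $H$ is a second coloring of the vertex set of $\cI$. Fix positive integers $\mathbf b=(b_0,\dots,b_k)$. Draw $(\cI,H)$, and then draw a transversal $x$ and blocks $B_k,\dots,B_0$, where $B_j$ is a sequence of $b_j$ transversals. Given $(\cI,H)$, all these transversals are independent and uniform. Let $A_j$ be the concatenation of $B_k,\dots,B_j$, and let $A_{k+1}$ be empty. For each $f\in\cF$, including $f=\varnothing$, define
\[
Y_f=\lk_G(x_f;A_{|f|}),\qquad Z_f=\lk_H(x_f;A_{|f|+1}).
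\]
The rule will be able to compute the variables $Y_f$. The variables $Z_f$ occur only in the analysis.

Define the \emph{parents} of these variables by
\[
\pa(Y_f)=Y_{\subsetneq f},\qquad \pa(Z_f)=(Y_{\subseteq f},Z_{\subsetneq f}).
\]
List all the $Y_f$ in nondecreasing order of $|f|$, followed by all the $Z_f$ in the same order. Let $\mu$ be their joint law. Let $\nu$ be the law obtained by drawing them in this order, each from its conditional distribution under $\mu$ given its parents. If the parents have a value of $\mu$-probability zero, we assign the value $\star$.

\begin{lem}[Approximate conditional independence]
\label{lem:extraction}
There is a choice of $\mathbf b$ with $1\le b_j\le T_j$ for which $\mu$ and $\nu$ have total variation distance at most $\gamma$.
\end{lem}
\begin{proof}
The chain rule gives
\begin{equation}
\label{eq:KL}
\mathrm{KL}(\mu\,\|\,\nu)=\sum_X\bigl(\Ent(X\mid\pa(X))-\Ent(X\mid\text{all earlier variables})\bigr).
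\end{equation}
The term of $Y_\varnothing$ is zero. Every other variable $X$ is either $Y_f$ with $|f|=j+1$ or $Z_f$ with $|f|=j$, for some $0\le j\le k$. In both cases $X$ is a link to $A_{j+1}$. Let $\Phi_X(\mathbf b)=\Ent(X\mid\pa(X))$, and let $\mathbf b+\mathbf 1_j$ be obtained by increasing $b_j$ by one. We claim that
\begin{equation}
\label{eq:insert}
\Ent(X\mid\text{all earlier variables})\ge\Phi_X(\mathbf b+\mathbf 1_j).
\end{equation}

Form a transversal $x'$ by taking $x'_i=x_i$ for $i\notin f$, and a fresh uniform vertex of $V_i$ for $i\in f$. Append $x'$ to $B_j$. Use primes for the resulting sequences $A'_i$, and for the resulting links $Y'_g,Z'_g$ with $g\subseteq f$. Given $(\cI,H)$, the transversal $x'$ is uniform and independent of $x_f$ and of the old blocks. Hence these primed links have the joint law that corresponds to $\mathbf b+\mathbf 1_j$. The variable $X$ is unchanged, since $A'_{j+1}=A_{j+1}$. It remains to show that the primed parents of $X$ determine all earlier variables.

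Let $Y_g$ be earlier than $X$, and put $g'=g\cap f$. If $X=Y_f$, then $g'\subsetneq f$. If $X=Z_f$, then $g'\subseteq f$. In either case $|g'|\le j$, and $Y'_{g'}$ is a primed parent. The sequence $A'_{|g'|}$ contains both $A_{|g|}$ and $x'$, and $x'$ contains $x_{g\setminus f}$. Thus every entry of $Y_g$ occurs at a fixed place in $Y'_{g'}$.

Now let $Z_g$ be earlier than $X$. Then $X=Z_f$ and $g'=g\cap f\subsetneq f$, so $|g'|+1\le j$. The sequence $A'_{|g'|+1}$ contains both $A_{|g|+1}$ and $x'$. Thus every entry of $Z_g$ occurs at a fixed place in the primed parent $Z'_{g'}$. Conditioning on more information cannot increase entropy, so \eqref{eq:insert} follows.

The term of $X$ in \eqref{eq:KL} is therefore at most $\Phi_X(\mathbf b)-\Phi_X(\mathbf b+\mathbf 1_j)$. Choose the $b_i$ independently and uniformly from $[T_i]$. For fixed $b_i$ with $i\ne j$, the average over $b_j$ telescopes. Since $0\le\Phi_X\le\kappa_j$, this average is at most $\kappa_j/T_j\le\gamma^2/(2|\cF|)$. There are $2|\cF|$ variables, so some $\mathbf b$ gives $\mathrm{KL}(\mu\,\|\,\nu)\le\gamma^2$. Pinsker's inequality completes the proof.
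\end{proof}

%==================================================================
\subsection{A short list of schemes for all inputs}
%==================================================================

A \emph{table} is a sequence of $T$ transversals, divided into segments of lengths $T_k,\dots,T_0$.

\begin{defn}[Scheme]
A \emph{scheme} $\mathsf S$ consists of block lengths $1\le b_j\le T_j$ and a valid decoder $D_y$ for each $y\in\Gamma$. Given an instance and a table, it takes $B_j$ to be the first $b_j$ transversals of the segment of length $T_j$. It labels each nonempty rainbow set $g\subseteq V$ of size at most $k$ by $\lk_G(g;A_{|g|})$, and labels the sets with a collision by $\star$. Its output is $D_y[\mathbf L]$, where $\mathbf L$ is this labeled set and $y=\lk_G(\varnothing;A_0)$.
\end{defn}

There are finitely many schemes, and the output of a scheme always belongs to $\cP$. Let $\cost(\mathsf S,\cI)$ be the expected $d_\times$-distance from $G$ to the output, for a table of independent uniform transversals.

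\begin{lem}[A scheme for a known distribution]
\label{lem:prior}
For every finitely supported distribution on instances, there is a scheme $\mathsf S$ with
\[
\E\cost(\mathsf S,\cI)\le\E\opt(\cI)+18\gamma .
\]
\end{lem}
\begin{proof}
Pair each instance with a coloring $H\in\cP$ attaining $\opt(\cI)$, and take $\mathbf b$ from Lemma~\ref{lem:extraction}. Under $\mu$, the coloring $e\mapsto Z_e$ of $[M]$ is a copy of $H|_x$ and so belongs to $\cP$. Also $\avg_e\mu[Y_e\ne Z_e]=\E\opt(\cI)$. For a value $y$ of $Y_\varnothing$ of positive probability, put
\[
\alpha_y=\nu\bigl[(Z_e)_{e\in\cE}\notin\cP\bigm| Y_\varnothing=y\bigr],\qquad
d_y=\avg_{e\in\cE}\nu\bigl[Y_e\ne Z_e\bigm| Y_\varnothing=y\bigr].
\]
The variable $Y_\varnothing$ has the same law under $\mu$ and $\nu$. Averaging over this law, Lemma~\ref{lem:extraction} gives
\begin{equation}
\label{eq:alphad}
\E\alpha_y\le\gamma,\qquad \E d_y\le\E\opt(\cI)+\gamma .
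\end{equation}

Fix $y$. With $Y_\varnothing=y$, the conditional distributions of the other variables $Y_f$ given their parents form a model $W_y$. Generate its $N$-fold blow-up, with coloring $G_N$. Next draw $Z_\varnothing$ from its conditional distribution given $y$. Then, in nondecreasing order of size, draw a label $Z_g$ for each nonempty rainbow set $g\subseteq V_N$ of size at most $k$. For this use fresh randomness and the conditional distribution of $Z_{c(g)}$ given its parents. Let $H'_N(g)=Z_g$ on rainbow $k$-sets and $H'_N(g)=\star$ otherwise.

On each transversal of $V_N$, the labels have the law $\nu$ conditioned on $Y_\varnothing=y$. Hence $\E\dist(G_N,H'_N)\le d_y$. A uniform $s$-subset $S$ of $V_N$ has a collision with probability at most $s^2/(2M)\le\gamma/2$. Otherwise it is contained in a transversal. By heredity,
\[
\Pr\bigl[H'_N|_S\notin\cP\bigr]\le\alpha_y+\gamma/2 .
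\]
For large $N$, Definition~\ref{def:sample} now gives $\Pr[\dist(H'_N,\cP)>\varepsilon/2]\le2\alpha_y+\gamma$. Since $\varepsilon/2=12\gamma$, the triangle inequality yields
\[
\Delta(W_y)\le d_y+2\alpha_y+13\gamma .
\]
By Lemma~\ref{lem:rounding}, there is a valid decoder $D_y$ with $\loss_{W_y}(D_y)\le d_y+2\alpha_y+14\gamma$. For values $y$ of probability zero, use the constant decoder $\star$, which is valid by Fact~\ref{fact:constant}. This defines $\mathsf S$.

Consider the fraction of $e\in\cE$ for which $D_{Y_\varnothing}$, applied to the labels $(Y_f)_{\varnothing\ne f\subseteq e}$, differs from $Y_e$. By \eqref{eq:alphad}, its expectation under $\nu$ is at most $\E\opt(\cI)+17\gamma$. Its expectation under $\mu$ is $\E\cost(\mathsf S,\cI)$. The two expectations differ by at most $\gamma$.
\end{proof}

\begin{lem}[A universal list]
\label{lem:list}
Let $L=\lceil\gamma^{-2}(M(T+1))^k\ln|\Sigma|\rceil$. There are schemes $\mathsf S_1,\dots,\mathsf S_L$ such that every instance $\cI$ satisfies
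\[
\min_{i\in[L]}\cost(\mathsf S_i,\cI)\le\opt(\cI)+19\gamma .
\]
\end{lem}
\begin{proof}
Fix finitely many instances. By Lemma~\ref{lem:prior} and the minimax theorem for finite games, there is a distribution $p$ on schemes such that
\begin{equation}
\label{eq:minimax}
\E_{\mathsf S\sim p}\cost(\mathsf S,\cI)\le\opt(\cI)+18\gamma
\end{equation}
for each of them. Each instance imposes a closed condition on $p$, which ranges over a compact simplex. Hence one distribution $p$ satisfies \eqref{eq:minimax} for all instances.

Given a table $A$ and a further transversal $x$, let $O=\lk_G(\varnothing;(A,x))$. The fraction of $e\in\cE$ for which the output of $\mathsf S$ differs from $G$ on $x_e$ is a function $\lambda_{\mathsf S}(O)\in[0,1]$ of $O$ alone. Moreover, $\cost(\mathsf S,\cI)=\E\lambda_{\mathsf S}(O)$ for uniform $A$ and $x$. The string $O$ has at most $|\Sigma|^{(M(T+1))^k}\le e^{L\gamma^2}$ possible values.

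Draw $\mathsf S_1,\dots,\mathsf S_L$ independently from $p$. For a fixed value of $O$, Hoeffding's inequality shows that $\avg_i\lambda_{\mathsf S_i}(O)$ exceeds $\E_{\mathsf S\sim p}\lambda_{\mathsf S}(O)+\gamma$ with probability at most $e^{-2L\gamma^2}$. So for some list this happens for no value of $O$. For any instance, take expectations over $O$ and apply \eqref{eq:minimax}. This gives $\avg_i\cost(\mathsf S_i,\cI)\le\opt(\cI)+19\gamma$.
\end{proof}

%==================================================================
\subsection{The rule}
%==================================================================

Fix the list from Lemma~\ref{lem:list}, and set
\begin{gather*}
\beta=\frac{\gamma}{2k},\qquad \tau=\frac{\beta}{4M},\qquad
q=\Bigl\lceil\tau^{-2}\ln\frac8\delta\Bigr\rceil,\qquad
r=\Bigl\lceil20\ln\frac4\delta\Bigr\rceil,\\
m=\Bigl\lceil\gamma^{-2}\ln\frac{8Lr}{\delta}\Bigr\rceil,\qquad
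J=rT+m,\qquad
q'=\Bigl\lceil16M\Bigl(J+\ln\frac{4M}{\delta}\Bigr)\Bigr\rceil,\qquad t=q+q'.
\end{gather*}

\paragraph{Algorithm \texttt{LocalRepair}.}
The input is a coloring $G$ and a training sequence $a\in V^t$.
\begin{enumerate}[leftmargin=*,label=\arabic*.]
\item For $v\in V$, let $\widehat F(v)$ be the fraction of $a_1,\dots,a_q$ that are smaller than $v$. Give $v$ the class $c(v)=\min\{M,1+\lfloor M\widehat F(v)\rfloor\}$.
\item If some class contains fewer than $J$ of the terms $a_{q+1},\dots,a_t$, output the constant coloring $\star$ and stop. Otherwise form $J$ transversals, where the $j$th consists of the $j$th of these terms in each class. Split them into $r$ tables and $m$ verification transversals.
\item Each of the $L$ schemes, applied with each of the $r$ tables, defines a candidate coloring $H$. Its \emph{score} is the average, over the verification transversals $x$ and over $e\in\cE$, of the indicator that $H(x_e)\ne G(x_e)$.
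\item Output the first candidate of minimum score.
\end{enumerate}

%==================================================================
\subsection{Correctness and size}
%==================================================================

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Locality and exactness.}
The class of a vertex is determined by comparisons with training vertices, and the class map is nondecreasing. The decisions in Steps~2--4 depend only on the order and the colors among the training vertices. They are therefore the same in the views of all $k$-sets. Once a scheme and a table are selected, the view of a $k$-set determines the decoder, the classes of its vertices and the labels of its subsets. Thus \texttt{LocalRepair} is a local rule of size $t$. Its output is either the constant coloring $\star$ or the output of a scheme. This proves (R1).

\smallskip\noindent\emph{The partition.}
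Assume that $n\ge t$, so that $n\ge q\ge2M/\beta$. Let $F(v)$ be the fraction of vertices smaller than $v$. Except with probability $\delta/4$, we have $|\widehat F(v)-F(v)|\le\tau$ for all $v$. Condition on any $a_1,\dots,a_q$ for which this holds. Every $v$ with $(i-1)/M+\tau\le F(v)<i/M-\tau$ then has class $i$. Hence each class has size at least
\[
n\Bigl(\frac1M-2\tau\Bigr)-1\ge(1-\beta)\frac nM .
\]
In particular, the classes define an instance $\cI$.

For uniform $e\in\cE$ and a uniform transversal $x$, the probability that $x_e$ equals a given $k$-set is at most
\[
\frac{M^k}{\binom Mk(1-\beta)^kn^k}
\le\frac{1}{\bigl(1-\frac{k^2}{2M}\bigr)(1-k\beta)\binom nk}
\le\frac1{(1-\gamma)\binom nk}.
\]
So $x_e$ is within total variation distance $\gamma$ of a uniform $k$-set. Consequently,
\begin{equation}
\label{eq:compare}
|d_\times(G,H)-\dist(G,H)|\le\gamma\qquad\text{for every coloring }H\text{ of }V.
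\end{equation}

\smallskip\noindent\emph{The transversals.}
The expected number of the last $q'$ terms that fall in a given class is at least $q'/(2M)\ge8(J+\ln(4M/\delta))$. By Chernoff's inequality and a union bound, Step~2 stops with probability at most $\delta/4$. For the analysis, extend the training sequence indefinitely, so that $J$ transversals can almost surely be formed. These transversals are independent and uniform, and they are the ones used by the rule whenever Step~2 does not stop.

\smallskip\noindent\emph{The selected candidate.}
By Lemma~\ref{lem:list}, one listed scheme has cost at most $\opt(\cI)+19\gamma$. For its output $H$ on a random table, the variable $d_\times(G,H)-\opt(\cI)$ is nonnegative because $H\in\cP$. By Markov's inequality, it exceeds $20\gamma$ with probability at most $19/20$. Thus, except with probability $(19/20)^r\le\delta/4$, some candidate has $d_\times$-distance at most $\opt(\cI)+20\gamma$ from $G$.

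Given the tables, the score of a candidate $H$ is an average of $m$ independent variables in $[0,1]$ with mean $d_\times(G,H)$. Except with probability $2Lr\,e^{-2m\gamma^2}\le\delta/4$, all scores are within $\gamma$ of their means. If none of the four exceptional events occurs, the selected candidate $H^*$ satisfies $d_\times(G,H^*)\le\opt(\cI)+22\gamma$. Two applications of \eqref{eq:compare} give
\[
\dist(G,H^*)\le\opt(\cI)+23\gamma\le\dist(G,\cP)+24\gamma=\dist(G,\cP)+\varepsilon .
\]
This proves (R2).

\smallskip\noindent\emph{Size.}
Let $Q=s\log_2|\Sigma|/\varepsilon$, which is at least $4$. The quantities $M$, $1/\gamma$ and $1/\tau$ are at most $Q^{O(1)}$, and $|\cF|\le(M+1)^k$. Put $S_j=1+\sum_{i\ge j}T_i$, so that $S_{k+1}=1$. By \eqref{eq:T}, we have $S_j\le Q^{O(k)}S_{j+1}^k$. Iterating $k+1$ times shows that $T$ and $L$ are at most $Q^{k^{O(k)}}$. The definitions of $q$ and $q'$ now give $t\le Q^{k^{O(k)}}\ln(2/\delta)$.
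\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Efficient Repair of Directed Colored Hypergraphs}
\label{sec:consequences}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now return to the setting of Austin and Tao. Let $\mathbf K=(K_0,\dots,K_k)$ be a sequence of finite nonempty sets with $|K_k|\ge2$. A \emph{$\mathbf K$-hypergraph} on an unordered set $V$ assigns a color in $K_j$ to each ordered $j$-tuple of distinct vertices, for $0\le j\le k$. A \emph{hereditary $\mathbf K$-property} is closed under isomorphism and induced restriction. The distance between two $\mathbf K$-hypergraphs is the fraction of $k$-sets on which their restrictions differ.

\begin{thm}[Austin--Tao~\cite{AT}]
\label{thm:AT}
For every hereditary $\mathbf K$-property $\cP$ and every $\varepsilon>0$, there are $N$ and $\rho>0$ with the following property. If $G$ has at least $N$ vertices, and at least a fraction $1-\rho$ of its restrictions to $N$-sets belong to $\cP$, then $G$ is within distance $\varepsilon$ of a member of $\cP$.
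\end{thm}

\begin{cor}[All hereditary properties are repairable]
\label{cor:AT}
Let $\cP$ be a hereditary $\mathbf K$-property with members of every size, and let $0<\varepsilon,\delta\le1/2$. There are an integer $t$ and a rule with the following properties. Given a $\mathbf K$-hypergraph $G$ on $n\ge k$ vertices, any linear order on its vertex set $V$, and any $a\in V^t$, the rule defines a $\mathbf K$-hypergraph $G'\in\cP$ on $V$. The restriction of $G'$ to a $k$-set depends only on the order and the colors induced on that set together with $a$. If $n\ge t$ and $a$ is uniform, then $\dist(G,G')\le\dist(G,\cP)+\varepsilon$ with probability at least $1-\delta$.
\end{cor}
\begin{proof}
Let $\Sigma$ be the set of $\mathbf K$-hypergraphs on $[k]$. Encode a $\mathbf K$-hypergraph on an ordered set by coloring each $k$-set with the restriction to it, transported to $[k]$ in increasing order. For $n\ge k$ the encoding is injective and preserves distances. The encodings of members of $\cP$ form a hereditary property $\cP'$ of colorings. By Theorem~\ref{thm:main}, it suffices to show that $s_{\cP'}(\varepsilon/2)$ is finite.

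An arbitrary coloring places a $\mathbf K$-hypergraph on each $k$-set. Pulling these back along all ordered $k$-tuples gives a directed $k$-uniform hypergraph with colors in $\Sigma$. This map is injective, preserves distances and commutes with restriction. It sends $\cP'$ onto a hereditary property that does not refer to the order. Let $N$ and $\rho$ be given by Theorem~\ref{thm:AT} for that property and for distance $\varepsilon/2$.

If a large coloring has distance more than $\varepsilon/2$ from $\cP'$, then one of $\lceil1/\rho\rceil$ independent uniform $N$-sets violates $\cP'$ with probability at least $1-1/e$. Their union can be enlarged at random to a uniform set of size $\max\{k,N\lceil1/\rho\rceil\}$. This number is therefore an upper bound on $s_{\cP'}(\varepsilon/2)$.
\end{proof}

For $k$-uniform structures the encoding is a bijection. In that case the bound of Theorem~\ref{thm:main} holds with the sample complexity of $\cP$ itself.

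\begin{cor}[Additive approximation of hereditary editing]
\label{cor:alg}
Fix $\cP$, $\varepsilon$ and $\delta$ as in Theorem~\ref{thm:main} or Corollary~\ref{cor:AT}. There is a randomized $O(n^k)$-time algorithm that, given $G$, always outputs a member $G'$ of $\cP$ on the same vertex set, and achieves $\dist(G,G')\le\dist(G,\cP)+\varepsilon$ with probability at least $1-\delta$. After $O(1)$ vertices have been sampled, each entry of $G'$ can be computed separately in constant time. The same distance bound can be achieved deterministically in polynomial time.
\end{cor}
\begin{proof}
Sampling a vertex, comparing two vertices and reading an entry are counted as unit-cost operations. Inputs with $n<t$ have bounded size and are solved by exhaustive search. For $n\ge t$, sample $a$ and evaluate the rule on each $k$-set, using the order of the indices if the input has no order. For the deterministic algorithm, try all $n^t$ training sequences and keep the output closest to $G$.
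\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower Bounds and the Role of the Order}
\label{sec:lower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A repair rule gives a tester, which estimates how many entries the rule changes. This familiar observation shows that a polynomial dependence on the sample complexity is unavoidable.

\begin{prop}[Repair implies testing]
\label{prop:lower}
If $\cP$ has an $(\varepsilon,1/10)$-repair rule of size $t$, then
\[
s_\cP(3\varepsilon)\le10\bigl(t+k\lceil2/\varepsilon^2\rceil\bigr)^2 .
\]
\end{prop}
\begin{proof}
Put $m=\lceil2/\varepsilon^2\rceil$, $u=t+km$ and $s=10u^2$. On a coloring with at least $s$ vertices, draw a uniform training sequence and $m$ independent uniform $k$-sets. Say that the experiment \emph{passes} if the rule changes at most $2\varepsilon m$ of these sets. By (R2) and Hoeffding's inequality, a member of $\cP$ passes with probability at least $9/10-e^{-4}\ge17/20$. By (R1) and Hoeffding's inequality, a coloring at distance more than $3\varepsilon$ from $\cP$ passes with probability at most $e^{-4}\le1/20$.

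Now condition the experiment on all $u$ sampled vertices being distinct. This changes each probability by at most $u^2/(2s)=1/20$. Running the conditioned experiment on $G$ is equivalent to choosing a uniform $s$-set $S$ and running it on $G|_S$. If $\dist(G,\cP)>3\varepsilon$, it follows that $\frac45\Pr[G|_S\in\cP]\le\frac1{10}$. Hence $\Pr[G|_S\notin\cP]\ge7/8$.
\end{proof}

\begin{cor}[Polynomial equivalence]
\label{cor:equiv}
A hereditary property $\cP$ has $(\varepsilon,1/10)$-repair rules of size polynomial in $1/\varepsilon$ if and only if $s_\cP(\varepsilon)$ is bounded by a polynomial in $1/\varepsilon$.
\end{cor}
\begin{proof}
Combine Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}.
\end{proof}

\paragraph{Remark.}
The order cannot be omitted from Corollary~\ref{cor:AT}, by the counterexamples of~\cite{AT}. In our proof it defines the classes, and it makes Theorem~\ref{thm:NR} available in Lemma~\ref{lem:completion}. Corollary~\ref{cor:AT} shows that any order will do, even one chosen by an adversary who knows the input.

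Some lower bound on $n$ is also needed in (R2). Let $\cP$ consist of the edgeless graphs and all graphs on at most three vertices. Every view that occurs in a triangle also occurs in $K_4$. By (R1), the rule must therefore delete all edges of the triangle, although the triangle belongs to $\cP$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks and Future Work}
\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Given a linear order on the vertices, every hereditary property of directed colored hypergraphs can be repaired exactly, locally and almost optimally. The Ramsey and limit arguments serve only to choose the entries of a decoder. They do not affect the number of vertices inspected, which is why the overhead over testing is polynomial.

Three questions remain. Our exponent is $k^{O(k)}$, and its correct growth in $k$ is unknown. It would also be useful to identify the properties for which a repair rule can be constructed and evaluated in time polynomial in its size. Finally, it remains open to characterize the hereditary properties that can be locally repaired without an order.

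\begin{thebibliography}{99}
\small
\bibitem{AH} F.~G. Abramson, L.~A. Harrington, Models without indiscernibles, J. Symbolic Logic 43 (1978) 572--600.
\bibitem{ABF} N.~Alon, O.~Ben-Eliezer, E.~Fischer, Testing hereditary properties of ordered graphs and matrices, in: Proc. 58th FOCS, 2017.
\bibitem{AS} N.~Alon, A.~Shapira, A characterization of the (natural) graph properties testable with one-sided error, SIAM J. Comput. 37 (2008) 1703--1727.
\bibitem{ASS} N.~Alon, A.~Shapira, B.~Sudakov, Additive approximation for edge-deletion problems, Ann. of Math. 170 (2009) 371--411.
\bibitem{Alt} I.~Alth\"ofer, On sparse approximations to randomized strategies and convex combinations, Linear Algebra Appl. 199 (1994) 339--355.
\bibitem{AT} T.~Austin, T.~Tao, Testability and repair of hereditary hypergraph properties, Random Structures Algorithms 36 (2010) 373--463; arXiv:0801.2179.
\bibitem{CS} G.~Carenini, C.~Seth, Testing implies distance estimation with polynomial loss, arXiv:2611.04276, 2026.
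\bibitem{CF} D.~Conlon, J.~Fox, Graph removal lemmas, in: Surveys in Combinatorics 2013, Cambridge University Press, 2013; arXiv:1211.3487.
\bibitem{CT} H.~Crane, H.~Towsner, Relatively exchangeable structures, J. Symbolic Logic 83 (2018) 416--442.
\bibitem{ES} G.~Elek, B.~Szegedy, A measure-theoretic approach to the theory of dense hypergraphs, Adv. Math. 231 (2012) 1731--1772.
\bibitem{FN} E.~Fischer, I.~Newman, Testing versus estimation of graph properties, SIAM J. Comput. 37 (2007) 482--501.
\bibitem{GGR} O.~Goldreich, S.~Goldwasser, D.~Ron, Property testing and its connection to learning and approximation, J. ACM 45 (1998) 653--750.
\bibitem{Ish} Y.~Ishigami, A simple regularization of hypergraphs, arXiv:math/0612838, 2006.
\bibitem{JKKO} F.~Joos, J.~Kim, D.~K\"uhn, D.~Osthus, A characterization of testable hypergraph properties, in: Proc. 58th FOCS, 2017, pp.~859--867; arXiv:1707.03303.
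\bibitem{Kal} O.~Kallenberg, Probabilistic Symmetries and Invariance Principles, Springer, 2005.
\bibitem{Lin} C.-C. Lin, Strong testability of full quartet consistency with polynomial query bounds, arXiv:2608.00987, 2026.
\bibitem{LY} R.~J. Lipton, N.~E. Young, Simple strategies for large zero-sum games with applications to complexity theory, in: Proc. 26th STOC, 1994.
\bibitem{Mas} P.~Massart, The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality, Ann. Probab. 18 (1990) 1269--1283.
\bibitem{NR} J.~Ne\v{s}et\v{r}il, V.~R\"odl, Partitions of finite relational and set systems, J. Combin. Theory Ser. A 22 (1977) 289--312.
\bibitem{Pet} F.~Petrov, General removal lemma, arXiv:1309.3795, 2013.
\bibitem{RT} P.~Raghavendra, N.~Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, in: Proc. 23rd SODA, 2012.
\bibitem{RS} V.~R\"odl, M.~Schacht, Generalizations of the removal lemma, Combinatorica 29 (2009) 467--501.
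\bibitem{RTVX} R.~Rubinfeld, G.~Tamir, S.~Vardi, N.~Xie, Fast local computation algorithms, arXiv:1104.1377, 2011.
\bibitem{SS} M.~Saks, C.~Seshadhri, Local monotonicity reconstruction, SIAM J. Comput. 39 (2010) 2897--2926.
\bibitem{Tao} T.~Tao, Szemer\'edi's regularity lemma revisited, Contrib. Discrete Math. 1 (2006) 8--28.
\bibitem{Tow} H.~Towsner, A removal lemma for ordered hypergraphs, arXiv:2101.09769, 2021.
\end{thebibliography}

\end{document}
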